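\documentclass[twocolumn,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\Dv}{\mathbf{D}}

\begin{document}

\title{Self-Closing Interferometry with Synthetic Gauge Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a trapped-atom sensor for time-dependent accelerations in which a pulsed synthetic magnetic field makes the two arms inverted images of each other. The interferometer closes exactly at any temperature, after any motion in any inversion-symmetric trap, and, with a suitable readout, for elastic collisions of any strength. For fermions, a time-delayed version needs no symmetry of the guiding potential. The sensitivity does not saturate with atom number. For a rotating signal and squeezed spins it approaches $(\hbar/2mR)\sqrt{\gamma/N}$, the best value allowed to $N$ atoms of lifetime $1/\gamma$ within a radius $R$.
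\end{abstract}

\maketitle

Trapping the atoms of an interferometer separates the interrogation time from the size of the apparatus, and coherence has now been kept for about a minute~\cite{Panda}. The difficulty is that the arms must end in the same motional state. For a thermal cloud this is prevented by anharmonicity~\cite{Leonard}, by differences between the potentials of the arms~\cite{Ammar,Dupont}, and by collisions~\cite{Stickney}.

Synthetic gauge fields with spin-dependent charge~\cite{Zhu,Liu,Beeler} offer one way to steer the arms. Anderson, Taylor and Galitski used them to design an accelerometer for AC signals, with an estimated sensitivity $S\sim10^{-7}\,\mathrm{m\,s^{-2}}/\sqrt{\mathrm{Hz}}$~\cite{ATG}. Their arms follow orbits in a harmonic trap and are read out at the instants when they overlap. The field stays on, so the orbits must fit within the $25\,\mu$m over which it is uniform, and photon scattering limits the interrogation to about $70$\,ms. Above a critical atom number, collisions stop $S$ from improving.

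Other designs meet some of these problems. Symmetric adiabatic splitters work for many modes at once~\cite{Andersson,Ammar,Nemirovsky}. Spin-dependent traps can be fast and anharmonic if they move rigidly and their acceleration is compensated~\cite{Rodriguez}. Polarized fermions avoid $s$-wave collisions~\cite{Roati,Nemirovsky}. Conditional parity operations~\cite{Lutterbach} create superpositions of hot oscillator states~\cite{Yang}, which can sense displacements~\cite{Grochowski}. We know of no scheme, however, that closes exactly for a hot, colliding gas undergoing arbitrary nonadiabatic motion in an anharmonic trap.

Here we construct one. We use the gauge field only as a beam splitter, which places one arm at the inverted image of the other. Closure then follows from symmetry and requires no control of the orbits. Between the two pulses the field is off, so it limits neither the size nor the duration of the orbits. We solve the single-atom problem first, then include collisions without approximation, and finally show that the sensitivity reaches the optimum allowed by confinement and atom loss.

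Consider one atom moving in a plane, with pseudo-spin $\sigma=\sigma^z=\pm1$ and
\begin{equation}
H=\frac{(\pp-\sigma\mathbf A)^2}{2m}+V(\rr,t)-m\gv(t)\cdot\rr ,
\label{eq:H}
\end{equation}
where $\mathbf A=m\dot\theta(t)\,\hat z\times\rr$. This is the model of Ref.~\cite{ATG} with a general spin-independent trap $V$ and an adjustable cyclotron frequency $\omega_c=2\dot\theta$. We take $\mathbf A$ in the symmetric form rather than the Landau form, a choice that matters because the field is switched. We assume throughout that the propagators exist and that positions have finite second moments. Mixed states are represented by purifications.

The angle $\theta$ vanishes at the start and at the end. In between, we allow three kinds of stage:
\begin{itemize}
\item[(a)] $\theta=0$ and $V$ is arbitrary;
\item[(b)] $\theta$ varies and $V$ depends only on $|\rr|$ and $t$;
\item[(c)] $\theta=\pi/2$ and $V(-\rr,t)=V(\rr,t)$.
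\end{itemize}
In a stage (a) we point the spin along $x$ and displace the cloud from the origin. A field pulse (b) raises $\theta$ to $\pi/2$. The atoms are held in a stage (c) for a time $T$, and an opposite pulse returns $\theta$ to zero. We then measure the spin.

To solve Eq.~(\ref{eq:H}) we apply Larmor's transformation to each spin state. With $L=\hat z\cdot(\rr\times\pp)$, the kinetic energy is $\pp^2/2m-\sigma\dot\theta L+m\dot\theta^2r^2/2$. Writing $\psi=e^{i\sigma\theta L/\hbar}\tilde\psi$ removes the middle term and replaces $\rr$ by
\begin{equation}
\rr_\sigma=\rr\cos\theta+\sigma\dv,\qquad \dv=-\sin\theta\;\hat z\times\rr .
\label{eq:rs}
\end{equation}
Thus $2\dv$ is the separation of the arms. We have $\rr_+=\rr_-$ in (a), $|\rr_+|=|\rr_-|$ in (b), and $\rr_+=-\rr_-$ in (c). In every case $V(\rr_+,t)=V(\rr_-,t)$, so the transformed Hamiltonian is exactly
\begin{align}
\tilde H&=h-\sigma m\,\gv\cdot\dv, \label{eq:Ht}\\
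h&=\frac{\pp^2}{2m}+\frac{m\dot\theta^2r^2}{2}+V(\rr_+,t)-m\cos\theta\,\gv\cdot\rr .\nonumber
\end{align}
The spin now appears only together with the signal. Let $U_\sigma$ be the propagator of Eq.~(\ref{eq:Ht}) for spin $\sigma$. The two frames coincide at both ends, so the measured coherence is
\begin{equation}
\ev{\sigma^x-i\sigma^y}=C\equiv\ev{U_-^\dagger U_+},
\label{eq:C}
\end{equation}
where the last average is over the initial orbital state.

For $\gv=0$ we have $U_+=U_-$, and hence $C=1$ for every initial state and every $T$. The holding potential may be anisotropic and anharmonic, and its depth may fluctuate. The motion may be chaotic, and the cloud need not return to its initial state. In the laboratory the two arms are $\chi$ and $P\chi$ throughout the hold, where $P=e^{-i\pi L/\hbar}$ is spatial inversion. The device is a matter-wave relative of the image-inversion interferometer of optics~\cite{Wicker}.

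Inversion is essentially the only beam splitter with this property. Suppose that a fixed splitter applies a unitary $M$ to one arm relative to the other, that the recombiner undoes it, and that $C=1$ for all states and all holds of type (c). Then $M$ commutes with the propagators of all time-dependent quadratic traps. These generate the metaplectic representation, which contains a multiple of $P$ and is irreducible on even functions and on odd functions~\cite{Folland}. Schur's lemma gives $M=\alpha+\beta P$ for some numbers $\alpha,\beta$. In particular, no displacement or momentum kick will do.

We next calculate the response. We use Duhamel's inequality: if two Hamiltonians differ by $\delta H$, the states they produce differ by
\begin{equation}
\|\delta\psi\|\le\frac1\hbar\int dt\,\|\delta H\,\psi(t)\|,
\label{eq:Duh}
\end{equation}
where $\psi(t)$ evolves under either one. Let $\bar\dv(t)$ and $w(t)$ be the mean and the rms spread of $\dv$ under $h$. Compare Eq.~(\ref{eq:Ht}) with $h-\sigma m\gv\cdot\bar\dv$, whose last term gives only a phase. Applying Eq.~(\ref{eq:Duh}) to each arm yields
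\begin{equation}
|C-e^{i\phi}|\le\frac{2m}{\hbar}\!\int\! dt\,|\gv|\,w,\quad
\phi=\frac{2m}{\hbar}\!\int\! dt\,\gv\cdot\bar\dv .
\label{eq:phi}
\end{equation}
For a weak signal $\gv=\lambda\fv(t)$ of known shape, first-order perturbation theory gives
\begin{equation}
C=1+i\kappa\lambda+o(\lambda),\qquad
\kappa=\frac{2m}{\hbar}\int dt\,\fv\cdot\bar\dv,
\label{eq:kappa}
\end{equation}
with $\bar\dv$ evaluated at $\lambda=0$. The force term in $h$ cancels at this order because it is common to $U_+$ and $U_-$.

To select a frequency $\omega$, we hold the arms in two opposite wells, with no tunneling between them, and rotate the pair rigidly. If the cloud is stationary in the rotating frame, then $\bar\dv=r_0\mathbf e(t)$ with $\mathbf e=(\cos\omega t,\sin\omega t)$, whatever its temperature and the shape of the wells. From now on we take the pulses to be much shorter than $T$ and drop their contribution to $\kappa$. For $\fv=\hat x\cos\nu t$,
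\begin{equation}
\kappa=\frac{mr_0}{\hbar}\sum_{s=\pm1}\frac{\sin[(\nu+s\omega)T]}{\nu+s\omega}.
\label{eq:resp}
\end{equation}
The line has width $\sim1/T$ and no thermal broadening. For the rotating signal $\fv=\mathbf e(t)$,
\begin{equation}
\kappa=2mr_0T/\hbar .
\label{eq:kc}
\end{equation}
This also holds for a cloud that sloshes in its well, if $r_0$ denotes the time average of $\mathbf e\cdot\bar\dv$. That average differs from the orbital radius of the well by at most the size of the well.

A real trap is never exactly even, and its odd part dephases a thermal cloud as $T$ grows~\cite{Dupont}. We can remove this error by sending both arms along the same path, one a time $\tau=\pi/\omega$ after the other. Common paths are also the reason that free-oscillation interferometers reject static forces~\cite{Kafle}. We assume that the separated arms can each be moved without affecting the other.

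After the first pulse the arms are $\chi$ and $P\chi$. The first is picked up at once by a well $V_c(\rr,t)$, carried along any path, and returned to a central isotropic harmonic trap of frequency $\omega$, where it waits for a time $\tau$. The second waits for $\tau$ first and is then carried by $V_c(\rr,t-\tau)$. The function $V_c$ is arbitrary and includes all static stray potentials. At $\gv=0$ both journeys have the same propagator $K$. If $W_1$ and $W_2$ describe the early and the late wait, the arms end as $\psi_+=W_2K\chi$ and $\psi_-=KW_1P\chi$, and $C=\ev{P\psi_-|\psi_+}$.

Half a period of a two-dimensional oscillator has propagator $-P$. For ideal waits, $\psi_+$ and $P\psi_-$ therefore both equal $-PK\chi$. If the potential during the waits departs from the harmonic one by at most $\epsilon$, Eq.~(\ref{eq:Duh}) keeps each within $\epsilon\tau/\hbar$ of that vector. Hence
\begin{equation}
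1-\mathrm{Re}\,C=\tfrac12\|\psi_+-P\psi_-\|^2\le2\,(\epsilon\tau/\hbar)^2 .
\label{eq:delay}
\end{equation}
The bound does not depend on $T$, on $V_c$, or on the state. The potential has to be accurate only near the origin, and only to a small fraction of $\hbar/\tau$ instead of $\hbar/T$. A constant force during the journey is part of $V_c$ and cancels to all orders. The AC signal survives, because on a circle of period $2\tau$ the arms are again diametrically opposite and Eqs.~(\ref{eq:resp}) and (\ref{eq:kc}) apply.

We now return to the sequence without delay and consider $N$ identical atoms that collide,
\begin{equation}
H_N=\sum_jH_j+\sum_{i<j}u_{\sigma_i\sigma_j}(|\rr_i-\rr_j|,t).
\label{eq:HN}
\end{equation}
Here $H_j$ is Eq.~(\ref{eq:H}) for atom $j$, $u_+$ acts between equal spins, and $u_-$ acts between opposite spins. Both may have any strength, but we require $u_-=0$ during the field pulses. In a quasi-two-dimensional gas this can be arranged by moving the two spin states adiabatically into adjacent layers with a spin-dependent lattice~\cite{Mandel}. Doing so turns off $u_-$ and leaves $u_+$ unchanged.

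Apply Eq.~(\ref{eq:rs}) to every atom. The distance between equal spins is unchanged. The distance between opposite spins is $|\rr_i-\rr_j|$ in (a), becomes $|\rr_i+\rr_j|$ in (c), and does not enter in (b). The interactions thus still depend on the spins only through $\sigma_i\sigma_j$, and
\begin{equation}
\tilde H_N=H_s-m\,\gv\cdot\Dv,\qquad \Dv=\sum_j\sigma_j\dv_j .
\label{eq:HNt}
\end{equation}
Here $H_s$, the sum of the $h_j$ and the transformed interactions, commutes with $\Pi=\prod_j\sigma_j^x$, while $\Dv$ anticommutes with it. One measures $\Pi$ by applying a $\pi/2$ pulse and counting the atoms in the dark port~\cite{Bollinger}. Collisions can send atoms to that port only in pairs, whereas the signal sends them one at a time.

Take any initial state with $\Pi\Psi=\Psi$, such as a thermal gas with all spins along $x$. Let $\mathcal U_\pm$ be the propagators of $H_s\mp m\gv\cdot\Dv$. Since $\Pi\,\mathcal U_+=\mathcal U_-\Pi$, the probability of an odd count is
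\begin{equation}
p=\|v\|^2,\qquad v=\tfrac12(\mathcal U_+-\mathcal U_-)\Psi .
\label{eq:p}
\end{equation}
It vanishes at $\gv=0$, however many collisions have occurred. This is the exact closure of the interacting interferometer.

At $\lambda=0$ we have $v=0$ and $\partial_\lambda v=\frac i2\,\mathcal U_+\Phi\Psi$, where $\Phi=(2m/\hbar)\int dt\,\fv\cdot\Dv(t)$ and $\Dv(t)$ evolves under $H_s$. The Fisher information of the count parity is therefore
\begin{equation}
F=\lim_{\lambda\to0}\frac{(\partial_\lambda p)^2}{p(1-p)}=4\|\partial_\lambda v\|^2=\ev{\Phi^2}.
\label{eq:F}
\end{equation}
A small known bias acceleration fixes the sign of $\lambda$. This last step is an instance of a general result on parity-protected metrology~\cite{Nolan,Frerot}. The gauge pulses are what supply such a conserved parity for two spatially separated, colliding clouds.

We can bound Eq.~(\ref{eq:F}) in two cases. First, let the spins be uncorrelated, and let $V$ be a quadratic form in $\rr$ during the pulses and the hold. The operators $\mathbf X=\sum_j\sigma_j\rr_j$ and $\mathbf Q=\sum_j\sigma_j\pp_j$ then commute with the transformed interactions. For $\mathbf X$ this is immediate. The operator $\mathbf Q$ generates $\rr_j\to\rr_j+\sigma_j\mathbf a$, which preserves $\rr_i-\rr_j$ for equal spins and $\rr_i+\rr_j$ for opposite spins. As in Kohn's theorem~\cite{Kohn}, $\mathbf X$ and $\mathbf Q$ obey the linear equations of an ideal gas. Since $\Dv=-\sin\theta\,\hat z\times\mathbf X$, the operator $\Phi$ is linear in their values at the start of the first pulse and does not involve $u_\pm$.

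Suppose the cloud is inversion symmetric until it is rigidly displaced in position and momentum, just before that pulse. The displacement changes $\Phi$ to $\Phi+\kappa\Sigma^z$, where $\Sigma^a=\sum_j\sigma_j^a$ and $\kappa$ is Eq.~(\ref{eq:kappa}) on the classical orbit. In the undisplaced state, denoted by the subscript $0$, inversion symmetry gives $\ev{\Phi\Sigma^z}_0=0$, and $\ev{(\Sigma^z)^2}_0=N$. Thus
\begin{equation}
F=N\kappa^2+\ev{\Phi^2}_0\ \ge\ N\kappa^2 .
\label{eq:sql}
\end{equation}
Elastic collisions by themselves therefore cause no saturation, even for bosons in a harmonic trap.

Second, let the trap be general and the spins start in the cat state $(\ket{+\cdots+}+\ket{-\cdots-})/\sqrt2$. All $\sigma_j$ then equal one conserved $\sigma$, and the Cauchy--Schwarz inequality gives
\begin{equation}
F\ge\ev{\sigma\Phi}^2=N^2\kappa^2,
\label{eq:hl}
\end{equation}
where $\kappa$ is evaluated on the centroid of the interacting cloud. Heisenberg scaling thus holds at any temperature.

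For fermions with $s$-wave interactions, single-atom counting is unnecessary. The Pauli principle removes $u_+$. We keep $u_-=0$ during the hold as well as the pulses, and start from a symmetric spin state times an antisymmetric orbital state. In the initial stage (a) the one-body evolution preserves this form, and the contact interaction annihilates it. In the final stage (a) the interaction acts only on singlet pairs and conserves the total spin. In between there is no interaction. The total spin therefore has exactly the statistics of an ideal gas, with or without the delay. In particular,
\begin{equation}
\ev{\Sigma^x-i\Sigma^y}_{\rm out}=C\,\ev{\Sigma^x-i\Sigma^y}_{\rm in},
\label{eq:ferm}
\end{equation}
with $C$ averaged over the normalized one-body density matrix. At $\gv=0$ the whole spin state is returned unchanged, including any squeezing.

We can now determine the sensitivity $S=\delta\lambda\sqrt t$, where $\delta\lambda$ is the standard error after a total time $t$. We use the rotating signal and neglect dead time. Atoms are lost at a rate $\gamma$ that is independent of their state, so each survives with probability $\eta=e^{-\gamma T}$. Let the fermions start with $\ev{\Sigma^x}=cN$, $\ev{\Sigma^y}=0$ and $\ev{(\Sigma^y)^2}=\xi^2N$. For the survivors, $\ev{\Sigma^y}$ has slope $-\eta cN\kappa$ by Eqs.~(\ref{eq:kappa}) and (\ref{eq:ferm}). Its variance is $\eta N+\eta^2(\xi^2-1)N$, since one-atom terms are reduced by $\eta$ and two-atom terms by $\eta^2$. With Eq.~(\ref{eq:kc}),
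\begin{equation}
S^2=\frac{\hbar^2}{4m^2r_0^2N}\,\frac{\xi^2+e^{\gamma T}-1}{c^2\,T}.
\label{eq:S}
\end{equation}

Suppose the atoms stay within a radius $R$, and define
\begin{equation}
S_*=\frac{\hbar}{2mR}\sqrt{\frac{\gamma}{N}} .
\label{eq:Sstar}
\end{equation}
Uncorrelated spins ($\xi=c=1$) with $T=1/\gamma$ give $S=\sqrt e\,(R/r_0)S_*$. One-axis twisting provides states with $\xi\to0$ and $c\to1$ as $N\to\infty$~\cite{Kitagawa}. Choosing $\gamma T=\xi$ then removes the factor $\sqrt e$, as squeezing does in frequency standards~\cite{Ulam}. Finally, $r_0/R\to1$ for small wells at the rim. The pulses can respect this confinement, because a short pulse is a rigid rotation when $V$ cancels the term $m\dot\theta^2r^2/2$. Hence $S/S_*$ can be brought arbitrarily close to one.

For colliding bosons we keep only the runs in which all $N$ atoms are counted, which multiplies $F$ by $e^{-N\gamma T}$. Equation~(\ref{eq:hl}) with $T=1/N\gamma$ gives $S\le\sqrt e\,(R/r_0)S_*$ for them as well.

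No sensor that holds at most $N$ such atoms within $R$ can do better than $S_*$, whatever fields, entanglement, feedback or reloading it uses. This follows from the purification method of Refs.~\cite{Escher,Demkowicz}, which we apply here for completeness. Divide time into steps $\delta t$, separated by arbitrary $\lambda$-independent isometries that represent the motion and all controls. In one step an atom is lost with probability $q=1-e^{-\gamma\delta t}$. Otherwise it acquires the phase $\lambda\varphi$, with $\varphi=m\,\delta t\,\fv\cdot\rr/\hbar$. The phase of a lost atom is unobservable, so we may represent the step by the isometry
\begin{equation}
J=\sqrt{1-q}\,e^{i\lambda\varphi}\ket{\mathrm{kept}}+\sqrt q\,e^{-i\lambda\varphi(1-q)/q}\ket{\mathrm{lost}} .
\end{equation}
It satisfies $J^\dagger\partial_\lambda J=0$ and $(\partial_\lambda J)^\dagger\partial_\lambda J=\varphi^2(1-q)/q$. By the first identity, the contributions of different atoms and different steps to the derivative of the final pure state $\Psi_t$ are orthogonal. By the second, with $(1-q)/q\le1/(\gamma\delta t)$, every measurement obeys
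\begin{equation}
F\le4\|\partial_\lambda\Psi_t\|^2\le\frac{4m^2R^2N}{\hbar^2\gamma}\int_0^t dt'\,|\fv|^2
\label{eq:conv}
\end{equation}
as $\delta t\to0$. For $|\fv|=1$ the Cram\'er--Rao inequality gives $S\ge S_*$. Our scheme is therefore asymptotically optimal, constant included. For the linear signal $\fv=\hat x\cos\omega t$ with $\omega T\gg1$, our $S$ doubles while the bound grows by $\sqrt2$.

As an example we take fermions of mass $87\,$u with $1/\gamma=10$\,s. We use 25 layers, each with 8000 atoms in a disk of radius $10\,\mu$m, so that $N=2\times10^5$ and the Fermi temperature is $0.9\,\mu$K. At $\omega_c=2\pi\times1$\,kHz each field pulse lasts $0.5$\,ms. With the scattering time used in Ref.~\cite{ATG}, the two pulses affect $1.4\%$ of the atoms. For uncorrelated spins and a linear signal, $S=(\hbar/mr_0)\sqrt{e\gamma/N}$. An orbit with $r_0=15\,\mu$m fits in the region considered in that work and gives $6\times10^{-8}\,\mathrm{m\,s^{-2}}/\sqrt{\mathrm{Hz}}$, twelve times better than the same atoms would give with a $70$\,ms lifetime. The arms are also free to leave that region during the hold, and $r_0=1$\,mm gives
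\begin{equation}
S\approx9\times10^{-10}\ \frac{\mathrm{m/s^2}}{\sqrt{\mathrm{Hz}}}.
\end{equation}
At $100$\,Hz this orbit needs a centripetal acceleration of $400\,\mathrm{m/s^2}$, below the values judged feasible for moving optical traps~\cite{Premawardhana}.

These numbers are projection-noise limits of the model. They omit $p$-wave and inelastic collisions, spin-dependent energy shifts and technical noise. The cloud must lie in the uniform part of the field during both pulses. Pulse errors enter Eq.~(\ref{eq:Duh}) only while the pulses last, but they must be small: at $1\,\mu$K and $15\,\mu$m from the axis the spread of $L$ is about $200\hbar$, so $\theta$ must be correct to about $10^{-3}$. Equation~(\ref{eq:phi}) guarantees high contrast only for $|\phi|\ll r_0/w$, so temperature still restricts large signals. For colliding bosons the readout requires exact counting and $N\gamma T\lesssim1$, and the delay bound (\ref{eq:delay}) does not apply. Fermions have none of these last restrictions, and we regard them, with the delayed sequence, as the practical choice.

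\end{document}
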